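\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cas}{\mathsf{C}}
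\newcommand{\KW}{\mathrm{KW}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ellp}{\mathrm{ell}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\title[Pseudo-K\"ahler polarizations and Plancherel theorem]{Quantization in pseudo-K\"ahler polarizations, Mabuchi rays and geometric Plancherel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hall's unitarity theorem and the geometric Peter--Weyl theorem from compact groups to all connected linear semisimple Lie groups $G$. The geodesic flow in imaginary time defines a ray of invariant pseudo-K\"ahler polarizations near $T^*K\subset T^*G$, where $K$ is a maximal compact subgroup. We quantize them by local cohomology along $T^*K$. We prove that the half-form pairing is positive definite, and that at every finite time a coherent state transform identifies the resulting Hilbert space unitarily with all of $L^2(G)$, continuous spectrum included.

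If $G$ has a compact Cartan subgroup, the ray converges on the regular elliptic set to a polarization of Kirwin--Wu type. The states of the discrete spectrum concentrate on its Bohr--Sommerfeld leaves, and the limit of the transform is the operator-valued Fourier transform. The existence of the discrete series and their formal degrees are consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compact semisimple group $K$, the map $(x,Y)\mapsto xe^{itY}$ identifies $T^*K$ with $K_\CC$ for each $t>0$. The resulting K\"ahler polarizations form a Mabuchi geodesic ray issuing from the Schr\"odinger polarization. Hall \cite{Hall} proved that their half-form corrected quantizations are all unitarily equivalent to $L^2(K)$. Baier, Hilgert, Kaya, Mour\~ao and Nunes \cite{BHKMN} followed the ray to infinite time. It ends at the Kirwin--Wu polarization, and parallel transport along it becomes the Fourier transform of $K$, with the irreducible representations in their Borel--Weil realization. The extension to non-compact semisimple groups is left open in the introduction of \cite{BHKMN}, and it is the subject of this paper.

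Let $G$ be a connected linear semisimple group, with Cartan decomposition $\fg=\fk\oplus\fp$, and let $q=\dim\fp$. If $q>0$, there is no $G\times G$-invariant K\"ahler structure on $T^*G$, because the points of the zero section have non-compact isotropy. The map $(x,Y)\mapsto xe^{itY}$ still defines an invariant polarization $\cP_t$ on a neighborhood of $T^*K$. It is pseudo-K\"ahler, positive along the complex submanifold $T^*K\cong K_\CC$ and negative in the $q$ normal directions. One therefore expects quantum states to be cohomology classes of degree $q$. We take them in the \emph{local cohomology along $K_\CC$}. On these classes the usual half-form pairing makes sense, with no auxiliary positive metric. It involves normal derivatives of all orders of the half-form density, and it is not evident that it has a sign.

A local cohomology class $a$ defines a quantum state $s^t_a$, and it restricts to a distribution $a_G$ on $G$ supported on $K$. Let $\Cas$ be the Casimir operator, shifted by $|\rho|^2$. Our first main result is Hall's theorem for $G$.

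\begin{theorem*}[see Thm.~\ref{thm:hall}]
For every $t>0$ the half-form pairing is positive definite. The map
\[
 s^t_a\longmapsto e^{t\Cas/2}a_G
\]
extends to an equivariant unitary isomorphism from the Hilbert space $\cH_t$ of the polarization $\cP_t$ onto $L^2(G)$.
\end{theorem*}

Thus one polarization accounts for all series of tempered representations, with the correct Plancherel measure (Corollary~\ref{cor:planch}). The proof uses nothing from the representation theory of $G$.

Suppose next that $G$ has a compact Cartan subgroup $T$. On the regular elliptic set, $\cP_t$ converges to a polarization $\cP_\KW$ with compact real leaves (Theorem~\ref{thm:pol}). Its Bohr--Sommerfeld leaves are indexed by the Harish-Chandra parameters $\lambda$. Each carries a quantum space $\cQ_\lambda$, defined by the same rule as at finite time. We single out a submodule $\cR_\lambda$ of the local cohomology, with a surjective leading term map $\sigma:\cR_\lambda\to\cQ_\lambda$.

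\begin{theorem*}[see Thms.~\ref{thm:states} and \ref{thm:norms}]
For $a\in\cR_\lambda$, the states $e^{-t|\lambda|^2/2}s^t_a$ converge as $t\to\infty$ to the distributional state $\sigma(a)$, supported on the Bohr--Sommerfeld leaf over $\lambda$. Their inner products converge to the half-form pairing of $\cP_\KW$.
\end{theorem*}

\begin{theorem*}[see Thm.~\ref{thm:fourier}]
Parallel transport to infinite time is a unitary isomorphism from the discrete part of $L^2(G)$ onto the quantization in $\cP_\KW$. On the leaf over $\lambda$ it is the Fourier transform at the discrete series representation $\pi_\lambda$.
\end{theorem*}

For compact $G$ we recover the results of \cite{Hall} and, for this ray, those of \cite{BHKMN}. The continuous spectrum is present at every finite time, but we do not describe it at infinite time; see Section~\ref{sec:outlook}.

The program of \cite{BHKMN} has been carried out for compact symmetric spaces in \cite{BFHMN}. For Riemannian symmetric spaces of non-compact type, the Fourier--Helgason transform is related to changes of polarization in \cite{Lisiecki,FHMN}. For the groups themselves, holomorphic functions on invariant domains of $G_\CC$ realize the holomorphic discrete series, and the idea that the other series require higher cohomology goes back to Gelfand and Gindikin \cite{GG}. Complex structures on tangent bundles of non-compact groups are studied in \cite{Szoke}.

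Several of our ingredients come from elsewhere. The pairing of local cohomology classes is Kashiwara's \cite{Kashiwara}, and Schmid and Vilonen \cite{SV} use it on flag varieties. The integral formula for the heat flow in Proposition~\ref{prop:heat} is a form of Flensted-Jensen's reduction to the complex group \cite{FJ}. For the classes given by characters of $K$, Theorem~\ref{thm:hall} amounts to Bismut's formula for the heat kernel at the identity \cite{Bismut}, whose large time behavior is analyzed by Shen, Song and Tang \cite{SST}. The leading term map is a special case of the asymptotics of $D$-modules on $G_\CC$, for which see \cite{BG}. The discrete series and their formal degrees are of course Harish-Chandra's \cite{HC}. What is new, to our knowledge, is the quantization of $T^*G$, its exact unitarity, and the convergence of its states and inner products.

\section{Preliminaries}

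\subsection{Lie theoretic notations and conventions}\label{sec:lie}
Let $G_\CC$ be a connected complex semisimple group with a conjugation $z\mapsto\bar z$, and let $G$ be the identity component of the real form. Put $z^\dagger=\bar z^{-1}$. Let $K\subset G$ be maximal compact, with complexification $K_\CC\subset G_\CC$. Write $n=\dim\fg$ and $\fu=\fk\oplus i\fp$.

We denote by $\langle\,,\rangle$ minus the Killing form. It is positive on $\fu$, hence positive on $\fk$ and negative on $\fp$. Its positive restriction to $\fu$ defines a Hermitian norm $|\cdot|$ on $\fg_\CC$. Measures on $\fk,\fp,K,G$ and on tori are the Riemannian ones for this norm. Thus $dx=J(X)\,dk\,dX$ for $x=ke^X$, where $J(0)=1$ and $J$ grows at most exponentially. We set
\[
 j(Y)=\det\nolimits^{1/2}\frac{\sin(\ad Y/2)}{\ad Y/2},
\]
and define $j_\fk$ in the same way for $\fk$. On $\fu$ we have $j\geq1$.

The elements $e^{iV}$ with $V\in\fu$ are called \emph{positive}. They act by positive Hermitian operators in the adjoint representation. They form a symmetric space of non-positive curvature, which contains $\exp\fp$ and
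\[
 A:=\exp(i\fk).
\]
The holomorphic Haar form of $K_\CC$ restricts on $A$ to a constant multiple of the measure $dy=j_\fk(V)^2dV$, where $y=e^{iV}$.

For $u\in U(\fg_\CC)$, let $R_u$ be the corresponding left-invariant differential operator, on $G$ or holomorphically on $G_\CC$. Its transpose is $R_{u^T}$. With $X_k$ an orthonormal basis of $\fu$, put
\[
 \Cas=-\sum_k R_{X_k}^2+|\rho|^2 .
\]
On $G$ we have $\Cas=\Delta-2\Delta_K+|\rho|^2$, where $\Delta$ is the Laplacian of the left-invariant Riemannian metric and $\Delta_K$ is the Laplacian of $K$. The operator $\Delta_K$ commutes with $\Delta$, and is bounded on functions with finitely many given $K\times K$-types. On such functions $\Cas$ is therefore essentially self-adjoint and bounded above. The standard properties of $e^{t\Delta}$ \cite{Nelson} then give the following. If $t>0$ and $a$ is a $K\times K$-finite $L^2$ function or compactly supported distribution, then $e^{t\Cas}a$ is real analytic, with all left and right derivatives in $L^2(G)$. The map $e^{t\Cas}$ is injective and commutes with $\fg\oplus\fg$ and $K\times K$.

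\subsection{Invariant pseudo-K\"ahler structures and the Mabuchi ray}
Identify $T^*G$ with $G\times\fg$. The Liouville form is $\Theta=\langle Y,x^{-1}dx\rangle$, and $\omega=-d\Theta$. The prequantum bundle $L$ is trivial, with $\nabla=d+i\Theta$. All of this is invariant under the action $(g_1,g_2)(x,Y)=(g_1xg_2^{-1},\Ad_{g_2}Y)$.

The Hamiltonian $h=\frac12\langle Y,Y\rangle$ has flow $(x,Y)\mapsto(xe^{sY},Y)$. Its continuation to time $it$ gives the maps
\[
 \Phi_t(x,Y)=xe^{itY}\in G_\CC .
\]
Let $M_t\subset T^*G$ be the invariant open set on which all eigenvalues of $\ad Y$ have real part in $(-\frac{\pi}{4t},\frac{\pi}{4t})$. It contains $T^*K=K\times\fk$, and it exhausts $T^*G$ as $t\to0$.

\begin{proposition}\label{prop:ray}
The map $\Phi_t$ embeds $M_t$ as an open subset of $G_\CC$ and maps $T^*K$ onto $K_\CC$. Haar measure on $G_\CC$ pulls back to a constant multiple of $t^nj(2tY)^2\,dx\,dY$. The induced complex structure $J_t$ makes $(M_t,\omega)$ pseudo-K\"ahler, positive along $T^*K$ and negative in the normal directions. The section $e^{-t\langle Y,Y\rangle/2}$ of $L$ is holomorphic.
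\end{proposition}

\begin{proof}
If $z=\Phi_t(x,Y)$ then $z^\dagger z=e^{2itY}$, and $\ad(2itY)$ is the principal logarithm of $\Ad(z^\dagger z)$. So $\Phi_t$ is injective. The Maurer--Cartan form pulls back to
\begin{equation}\label{eq:theta}
 \theta_t=\Ad(e^{-itY})\Big(x^{-1}dx+\frac{e^{it\ad Y}-1}{\ad Y}\,dY\Big).
\end{equation}
The imaginary part of the bracket is $\frac{\sin(t\ad Y)}{\ad Y}dY$, which gives the Jacobian. The $(1,0)$-form $\langle Y,\theta_t\rangle$ equals $\Theta+it\langle Y,dY\rangle$. Hence $\omega$ has type $(1,1)$ and $e^{-t\langle Y,Y\rangle/2}$ is holomorphic. For a vertical vector $v\in\fg$, formula \eqref{eq:theta} gives
\[
 \omega(v,J_tv)=\Big\langle v,\frac{2\tan(t\ad Y/2)}{\ad Y}\,v\Big\rangle .
\]
For $Y\in\fk$ the operator on the right is positive and preserves $\fk$ and $\fp$. The vertical space is Lagrangian and totally real, so this determines the signature.
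\end{proof}

We denote the polarization of $J_t$ by $\cP_t$, and call the family $(\cP_t)_{t>0}$ the \emph{Mabuchi ray}, as in the compact case. It tends to the vertical polarization as $t\to0$.

\subsection{The heat function of $G_\CC$}
Let $\cN\subset G_\CC$ be the identity component of the open set of $z$ such that all eigenvalues of $\Ad z$ have positive real part. For $z\in\cN$, let $x_1,\dots,x_n$ be the principal logarithms of these eigenvalues, and put
\[
 p_t(z)=(4\pi t)^{-n/2}\,e^{-\sum x_k^2/4t}\prod_k\Big(\frac{x_k/2}{\sinh(x_k/2)}\Big)^{1/2}.
\]
This is a holomorphic class function, with $p_t(z^{-1})=p_t(z)$ and
\begin{equation}\label{eq:pt}
 p_t(e^{iV})=(4\pi t)^{-n/2}\,\frac{e^{-\langle V,V\rangle/4t}}{j(V)}
\end{equation}
whenever $\ad(iV)$ is the principal logarithm. It satisfies
\begin{equation}\label{eq:heateq}
 \partial_tp_t=\Cas p_t .
\end{equation}
Indeed, on a Cartan subalgebra of $\fu$ the radial part of $\Cas$ is the flat Laplacian conjugated by the Weyl denominator. The product of $p_t$ with that denominator is a Gaussian times the product of the positive roots, a harmonic polynomial of degree $(n-\rk\fg)/2$. This proves \eqref{eq:heateq} near the identity, and so on $\cN$.

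\begin{lemma}\label{lem:est}
There are a neighborhood $\cO$ of $e$ in $G_\CC$ and a constant $C$ such that, for all $V\in\fu$, $g\in\cO$ and $t>0$, we have $e^{iV}g\in\cN$ and
\[
 |p_t(e^{iV}g)|\leq Ce^{C(1+|V|)/t}\,p_t(e^{iV}).
\]
By Cauchy's estimates, each derivative $(R_up_t)(e^{iV})$ obeys a bound of the same form.
\end{lemma}

\begin{proof}
Put $y=\Ad e^{iV}$ and $\gamma=\Ad g$. Choose $\cO$ connected and so small that $\|\Lambda^k\gamma-1\|<\frac12$ for all $k$. If $y\gamma v=cv$, then $(\gamma v,v)=c\,(y^{-1}v,v)$, so $\operatorname{Re}c>0$. By connectedness, $e^{iV}g\in\cN$.

Let $m_k$ denote the product of the $k$ largest moduli of the eigenvalues of a matrix. Since $\Lambda^ky$ is positive Hermitian,
\[
 m_k(y\gamma)\leq\tfrac32\,m_k(y),\qquad
 \tbinom nk m_k(y\gamma)\geq|\tr\Lambda^k(y\gamma)|\geq\tfrac12\tr\Lambda^ky\geq\tfrac12\,m_k(y).
\]
So the logarithms $x_k$ for $y\gamma$ can be ordered to lie within a fixed distance of those for $y$. This gives $\operatorname{Re}\sum x_k^2\geq|V|^2-C(1+|V|)$. The product in the definition of $p_t$ changes by a bounded factor, because $|x/\sinh(x/2)|$ is comparable to $(1+|\operatorname{Re}x|)e^{-|\operatorname{Re}x|/2}$ on the strip $|\operatorname{Im}x|\leq\pi/2$.
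\end{proof}

\section{Half-form corrected quantization in pseudo-K\"ahler polarizations}

\subsection{Local cohomology and the definition of the quantum spaces}\label{sec:def}
Let $Z$ be a closed complex submanifold of codimension $q$ in a complex manifold $N$, and let $\cB_Z=\cH^q_{[Z]}(\cO_N)$ be the sheaf of algebraic local cohomology. In coordinates $(v,w)$ with $Z=\{w=0\}$, its sections are the finite sums
\[
 \sum_\beta f_\beta(v)\,\partial_w^\beta\delta(w),\qquad \delta(w)=\Big[\frac1{w_1\cdots w_q}\Big].
\]
The annihilator of $\delta(w)$ is generated by the $w_i$ and the $\partial_{v_j}$. A change of defining equations gives $\delta(w')=\det(\partial w'/\partial w)^{-1}\delta(w)$. We use two standard constructions, both independent of coordinates.

First, sending $\delta(w)$ to $\bar\partial\frac1{w_1}\wedge\dots\wedge\bar\partial\frac1{w_q}$ identifies sections of $\cB_Z$ with $\bar\partial$-closed $(0,q)$-currents supported on $Z$ \cite{DS}.

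Second, there is a sesquilinear pairing $S$ on $\cB_Z$ with values in generalized functions \cite{Kashiwara}. It is determined by
\[
 S(Pa,P'b)=P\,\overline{P'}\,S(a,b),\qquad S(\delta(w),\delta(w))=\delta_0(w).
\]
Here $P,P'$ are holomorphic differential operators, and $\delta_0$ is the Dirac distribution on $\CC^q$.

Now let $N$ be pseudo-K\"ahler, with Liouville density $\varepsilon$, prequantum bundle $L$ and half-form bundle $\kappa$. Suppose that the metric is positive along $Z$ and negative in the normal directions. To holomorphic frames $s$ of $L$ and $\Omega^{1/2}$ of $\kappa$, the usual half-form pairing attaches the density
\[
 m=|s|^2\,\big|\Omega\wedge\overline\Omega/\varepsilon\big|^{1/2}\,\varepsilon .
\]

\begin{definition}\label{def:Q}
A \emph{quantum state} is a global section of $\cB_Z\otimes L\otimes\kappa$. The \emph{half-form pairing} of two states, given locally by $a\,s\otimes\Omega^{1/2}$ and $b\,s\otimes\Omega^{1/2}$, is $\int_NS(a,b)\,m$.
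\end{definition}

For $q=0$ this is K\"ahler quantization. For $N=\CC$, $Z=\{0\}$ and $|s|^2=e^{c|w|^2}$, the states $\partial_w^k\delta(w)$ are orthogonal, with squared norms proportional to $c^kk!$. So the pairing is positive exactly when the normal direction is negative, and the completion is then the Fock space.

\subsection{The quantum spaces of $T^*G$}
Let $\Omega_G$ and $\eta_K$ be invariant holomorphic volume forms on $G_\CC$ and $K_\CC$. Define a generator $\delta$ of $\cB_{K_\CC}$ by $\delta\,\Omega_G=\delta(w)\,dw\wedge\eta_K$. The algebraic sections of $\cB_{K_\CC}$ form the $(\fg\oplus\fg,K\times K)$-module
\[
 \cR=H^q_{K_\CC}(G_\CC,\cO)=\operatorname{span}\big\{R_u(f\delta)\;\big|\;u\in U(\fg_\CC),\ f\in\CC[K_\CC]\big\}.
\]
Let $\delta_K$ be the distribution on $G$ given by integration over $K$. Both $\delta$ and $\delta_K$ are annihilated by the ideal of $K_\CC$ and by the $R_X$ with $X\in\fk$. By the Poincar\'e--Birkhoff--Witt theorem, these generate both annihilators among the algebraic differential operators. Hence
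\[
 a=R_u(f\delta)\longmapsto a_G=R_u(f\delta_K)
\]
is a well-defined injective map of $(\fg\oplus\fg,K\times K)$-modules. Its image is the Hecke algebra of $(\fg,K)$ \cite{KV}.

With $\Omega_t=\Phi_t^*\Omega_G$, the quantum states of $\cP_t$ that we consider are
\[
 s^t_a=(\Phi_t^*a)\,e^{-t\langle Y,Y\rangle/2}\otimes\Omega_t^{1/2},\qquad a\in\cR .
\]
By Proposition~\ref{prop:ray} and \eqref{eq:pt}, the density $m$ is, up to a constant independent of $t$,
\begin{equation}\label{eq:m}
 t^{n/2}j(2tY)\,e^{-t\langle Y,Y\rangle}\,dx\,dY=\mathrm{const}\cdot p_t(z^\dagger z)\,dz,\qquad z=\Phi_t(x,Y).
\end{equation}
Since $K_\CC$ is not compact, the integral in Definition~\ref{def:Q} is taken as a limit over cut-off functions whose left-invariant derivatives of each order are uniformly bounded. By Lemma~\ref{lem:est}, all holomorphic and antiholomorphic derivatives of $p_t(z^\dagger z)$ have Gaussian decay along $K_\CC$. So the limit exists and we may integrate by parts. We write $(a,b)_t$ for the pairing of $s^t_a$ with $s^t_b$, and fix the overall constant by the next formula.

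\begin{proposition}\label{prop:pairing}
Each $R_X$ with $X\in\fg$ is skew-Hermitian for $(\,,)_t$. For $f,f'\in\CC[K_\CC]$ and $u\in U(\fg_\CC)$,
\begin{equation}\label{eq:pairing}
 (R_u(f\delta),f'\delta)_t=\int_A\varphi(y)\,(R_{u^T}p_t)(y)\,dy,\qquad
 \varphi(y)=\int_Kf(ky)\overline{f'(k)}\,dk .
\end{equation}
\end{proposition}

\begin{proof}
The real vector field $R_X+\overline{R_X}$ generates right translations by elements of $G$. These preserve \eqref{eq:m}, which proves the first claim.

The measure $S(\delta,\delta)\,dz$ is Haar measure on $K_\CC$. In the coordinates $z=ke^{iV/2}$ it is a multiple of $j_\fk(V)^2dk\,dV$, and $z^\dagger z=e^{iV}$. The holomorphic operator $R_{u^T}$ acts only on the second factor of $z^\dagger z$. Finally, for $g_1,g_2\in K_\CC$,
\[
 \int_Kf(kg_1)\overline{f'(kg_2)}\,dk=\varphi(g_2^\dagger g_1),
\]
since this holds for $g_2\in K$ and both sides are antiholomorphic in $g_2$. Take $g_1=g_2=e^{iV/2}$.
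\end{proof}

\section{The Kirwin--Wu polarization on $T^*G$}\label{sec:KW}

In this section $G$ has a compact Cartan subgroup $T\subset K$, of dimension $r$. We write characters of $T_\CC$ as $(e^{iY})^\nu=e^{\langle\nu,Y\rangle}$, where $\nu$ lies in a lattice $\Lambda\subset\ft$. Fix a system of positive compact roots, with half-sum $\rho_c$. Let $\ft^+$ be the set of elements of the corresponding chamber of $K$ that are regular for $\fg$.

Each component $\fc$ of $\ft^+$ determines a positive system for $\fg_\CC$. With it come the half-sum $\rho=\rho_c+\rho_n$, the polynomial $P(Y)=\prod_{\alpha>0}\langle\alpha,Y\rangle$, and the Borel subgroups $B_\pm=T_\CC N_\pm$. Root vectors are taken of unit length. For $g\in N_-T_\CC N_+$, we denote the middle factor by $\mathbf a(g)$.

\subsection{Convergence of polarizations}
The \emph{regular elliptic set} $M_\ellp\cong(G\times G\times\ft^+)/T$ consists of the points $(g_1g_2^{-1},\Ad_{g_2}Y)$ with $Y\in\ft^+$. It is contained in every $M_t$, and it carries the fibrations
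\[
\begin{tikzcd}[column sep=small]
 & M_\ellp \ar[ld] \ar[rd, "\mu_\inv"] & \\
 G/T\times G/T\times\ft^+ \ar[rr] & & \ft^+
\end{tikzcd}
\]
with $\mu_\inv(g_1,g_2,Y)=Y$. Put $\vartheta_i=g_i^{-1}dg_i$, so that $\Theta=\langle Y,\vartheta_1-\vartheta_2\rangle$.

\begin{definition}
The \emph{Kirwin--Wu polarization} $\cP_\KW$ is the fibering polarization, in the sense of \cite{BHKMN}, obtained from this diagram and the open embedding of $G/T\times G/T$ in $G_\CC/B_+\times G_\CC/B_-$. Its polarized $1$-forms are spanned by the components of $dY$ and by the root components $\vartheta_1^{-\alpha}$ and $\vartheta_2^{\alpha}$ with $\alpha>0$.
\end{definition}

\begin{theorem}\label{thm:pol}
As $t\to\infty$, the polarizations $\cP_t$ converge to $\cP_\KW$ in $C^\infty_{\rm loc}(M_\ellp)$. The forms $\widehat\Omega_t=t^{-r}e^{-2t\langle\rho,Y\rangle}\Omega_t$ converge to a constant multiple $\widehat\Omega_\infty$ of $d^rY\wedge\bigwedge_{\alpha>0}(\vartheta_1^{-\alpha}\wedge\vartheta_2^\alpha)$.
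\end{theorem}

\begin{proof}
We have $\Phi_t=g_1e^{itY}g_2^{-1}$, so $\Ad(g_2^{-1})\theta_t=\Ad(e^{-itY})\vartheta_1+it\,dY-\vartheta_2$. For $\alpha>0$, the components of this form are
\[
 t\big(i\,dY+t^{-1}(\vartheta_1-\vartheta_2)^\ft\big),\quad
 e^{t\langle\alpha,Y\rangle}\big(\vartheta_1^{-\alpha}-e^{-t\langle\alpha,Y\rangle}\vartheta_2^{-\alpha}\big),\quad
 -\big(\vartheta_2^\alpha-e^{-t\langle\alpha,Y\rangle}\vartheta_1^\alpha\big).
\]
Both claims follow.
\end{proof}

\subsection{Bohr--Sommerfeld leaves and their quantization}
We say that a function on an open subset of $G_\CC\times G_\CC$ has \emph{weight} $\nu$ if
\[
 s(g_1b_1,g_2b_2)=\mathbf a(b_1)^\nu\,\mathbf a(b_2)^{-\nu}\,s(g_1,g_2),\qquad b_1\in B_+,\ b_2\in B_- .
\]
Over $\lambda\in\ft^+$, covariantly constant sections of $L$ have weight $\lambda$ along the real leaves, and $\widehat\Omega_\infty$ has weight $2\rho$. So $\mu_\inv^{-1}(\lambda)$ is a Bohr--Sommerfeld leaf exactly when $\lambda-\rho\in\Lambda$. In that case $L\otimes\kappa$ descends to the homogeneous line bundle $E_\lambda$ of weight $\lambda-\rho$ on the reduced space $N_\lambda=G/T\times G/T$.

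Fix such a $\lambda$, and let $\fc$ be its chamber. The image of $T^*K$ in $N_\lambda$ is the compact complex submanifold $Z=K/T\times K/T$, again of codimension $q$. Following Definition~\ref{def:Q}, we put
\[
 \cQ_\lambda=\Gamma(N_\lambda,\cB_Z\otimes E_\lambda),
\]
and denote its half-form pairing by $(\,,)_\KW$. The density is $G\times G$-invariant and $Z$ is compact, so this pairing is invariant under $(\fg\oplus\fg,K\times K)$. The right action is $(R_gs)(g_1,g_2)=s(g_1,g^{-1}g_2)$.

The invariant frames $\bigwedge(\vartheta_1^{-\alpha}\wedge\vartheta_2^\alpha)$ of $N_\lambda$ and of $Z$ define a generator $\delta_Z$ of weight $-2\rho_n$, in the same way as $\delta$. The weight
\[
 \mu=\lambda+\rho-2\rho_c=\lambda-\rho+2\rho_n
\]
is dominant for $K$. Let $\tau$ be the corresponding representation, $v_\mu$ a unit highest weight vector, and $\CC[K_\CC]_\mu$ the space of matrix coefficients of $\tau$. For $f(k)=(\tau(k)v,w)$ put
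\[
 F_f(k_1,k_2)=(\tau(k_1)v_\mu,w)\,(\tau(k_2)^{-1}v,v_\mu).
\]
By the Borel--Weil theorem, the $F_f$ are the holomorphic sections of weight $\mu$ on $Z$. So $F_f\delta_Z\in\cQ_\lambda$.

\begin{proposition}\label{prop:KW}
The module $\cQ_\lambda$ is irreducible, and the $K\times K$-type of the $F_f\delta_Z$ occurs in it once. Up to a positive constant independent of $\lambda$, which we normalize to $1$,
\begin{equation}\label{eq:KWpair}
 (R_u(F_f\delta_Z),F_{f'}\delta_Z)_\KW=d_\lambda\int_{K\times K}F_f\overline{F_{f'}}\;(R_{u^T}\psi_{k_2})(e)\,dk_1dk_2,
\end{equation}
where
\[
 \psi_k(g)=\mathbf a(k^{-1}gk)^{-(\lambda+\rho)},\qquad d_\lambda=\frac{P(\lambda)}{(2\pi)^{(n-r)/2}\vol T}.
\]
\end{proposition}

\begin{proof}
The sheaf $\cB_Z\otimes E_\lambda$ is a simple twisted $D$-module on the flag variety of $G_\CC\times G_\CC$, and $\lambda-\rho$ is dominant integral. By the Beilinson--Bernstein equivalence \cite{BB,HMSW}, its module of global sections is irreducible. Filter it by the order of the normal derivatives. The normal bundle has the positive non-compact roots as weights. By Borel--Weil, the terms of positive order therefore contain only $K\times K$-types strictly higher than that of the $F_f$.

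The Liouville density of $N_\lambda$ is $P(\lambda)^2$ times a fixed invariant density. So $m$ is $P(\lambda)$ times a fixed invariant density, which gives \eqref{eq:KWpair} for $u=1$.

For general $u$ we integrate by parts. The density $m$ is a section of $E_\lambda^{-1}\otimes\kappa^2$ tensored with its conjugate. As a function of $g_2\in GB_-$, it is $G$-invariant and is multiplied by $|\mathbf a(b)^{\lambda+\rho}|^2$ under $g_2\mapsto g_2b$. Hence it is proportional to
\[
 \mathbf a\big(g_2^{-1}(g_2^{-1})^\dagger\big)^{-(\lambda+\rho)} .
\]
Replacing $g_2$ by $g^{-1}g_2$ in the holomorphic variable only, at $g_2=k_2$, gives $\psi_{k_2}(g)$.
\end{proof}

\section{The extended quantum bundle}

\subsection{The coherent state transform}\label{sec:cst}
In this subsection $G$ is arbitrary. We first express the heat flow of $\Cas$ on $G$ as a contour integral in $K_\CC$.

\begin{proposition}\label{prop:heat}
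For $f\in\CC[K_\CC]$, $k\in K$ and $X\in\fp$, define
\[
 h_t(ke^X)=\int_Af(ky)\,p_t(y^{-1}e^X)\,dy .
\]
Then $h_t=e^{t\Cas}(f\delta_K)$. Moreover, for $g\in G$ near $e$,
\begin{equation}\label{eq:shift}
 h_t(ke^Xg)=\int_Af(ky)\,p_t(y^{-1}e^Xg)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: bounds.} Let $y=e^{iV}$. The element $y^{-1}e^X$ is conjugate to the positive element $e^{X/2}y^{-1}e^{X/2}=e^{iW}$, and $|W|$ is the distance from $y$ to $e^X$ in the space of positive elements. That space has non-positive curvature, and $iV\perp X$. Hence $|W|^2\geq|V|^2+|X|^2$, and
\begin{equation}\label{eq:gauss}
 0<p_t(y^{-1}e^X)\leq(4\pi t)^{-n/2}e^{-(|V|^2+|X|^2)/4t}.
\end{equation}
The derivative in $t$ has a Gaussian bound as well. Since $f(ky)j_\fk(V)^2$ grows at most exponentially, $t\mapsto h_t$ is a $C^1$ map into $L^2(G)$. The map $f\mapsto h_t$ is $K\times K$-equivariant, so $h_t$ has finitely many $K\times K$-types.

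For fixed $X$ and $g\in G_\CC$ near $e$, the element $y^{-1}e^Xg$ is conjugate to $e^{iW}\cdot e^{X/2}ge^{-X/2}$. By Lemma~\ref{lem:est}, the function $p_t(y^{-1}e^Xg)$ is holomorphic in $g$, on a neighborhood of $e$ independent of $y$. It has Gaussian decay in $V$, and so do its derivatives.

\emph{Step 2: shifting the contour.} Write $e^Xg=e^{\xi}e^{X'}$, with $\xi\in\fk$ small and $X'\in\fp$ near $X$. For $0\leq s\leq1$ consider
\[
 F_s(y)=f(ke^{(1-s)\xi}y)\,p_t(y^{-1}e^{s\xi}e^{X'}).
\]
This function is holomorphic near $A$ in $K_\CC$, and $F_s(y)=F_0(e^{-s\xi}y)$. So $\partial_sF_s\,\eta_K$ is the Lie derivative of the closed form $F_s\eta_K$ along a right-invariant holomorphic vector field. It is therefore exact, with a primitive of Gaussian decay. By Stokes' theorem, $\int_AF_0\,dy=\int_AF_1\,dy$, which is \eqref{eq:shift}. Differentiating \eqref{eq:shift} in $g$ and using \eqref{eq:heateq}, we get $\partial_th_t=\Cas h_t$.

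\emph{Step 3: the initial value.} Let $\chi$ be bounded and continuous on $G$. Then
\[
 \int_Gh_t\chi\,dx=\int_K\int_\fp\int_\fk f(ke^{iV})\,\chi(ke^X)\,p_t(e^{-iV}e^X)\,j_\fk(V)^2J(X)\,dV\,dX\,dk .
\]
Rescale $V$ and $X$ by $\sqrt t$. As $t\to0$, the rescaled kernel tends to the probability density $(4\pi)^{-n/2}e^{-(|V|^2+|X|^2)/4}$, and \eqref{eq:gauss} allows dominated convergence. So the integral tends to $\int_Kf\chi\,dk$, and $\|h_t\|_{L^1}$ stays bounded.

\emph{Step 4: uniqueness.} By Steps 1 and 2 and essential self-adjointness, $h_t$ lies in the domain of $\Cas$ and solves the heat equation in $L^2(G)$. Thus $h_t=e^{(t-s)\Cas}h_s$ for $0<s<t$. For a $K\times K$-finite test function $\chi$,
\[
 (h_t,\chi)=(h_s,e^{(t-s)\Cas}\chi).
\]
As $s\to0$, the function $e^{(t-s)\Cas}\chi$ tends to $e^{t\Cas}\chi$ in all Sobolev norms, hence uniformly. Step 3 now gives $(h_t,\chi)=(f\delta_K,e^{t\Cas}\chi)$.
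\end{proof}

\begin{theorem}\label{thm:hall}
Let $G$ be a connected linear semisimple Lie group, and let $t>0$. For all $a,b\in\cR$,
\begin{equation}\label{eq:hall}
 (a,b)_t=\big(e^{t\Cas/2}a_G,\;e^{t\Cas/2}b_G\big)_{L^2(G)} .
\end{equation}
In particular, the half-form pairing is positive definite. The map $s^t_a\mapsto e^{t\Cas/2}a_G$ extends to a unitary isomorphism
\[
 U_t:\cH_t\longrightarrow L^2(G)
\]
from the completion $\cH_t$ of the space of quantum states. It intertwines the actions of $\fg\oplus\fg$ and $K\times K$, and these integrate to a unitary representation of $G\times G$ on $\cH_t$.
\end{theorem}

\begin{proof}
The operators $R_X$ with $X\in\fg$ are skew-Hermitian for both sides of \eqref{eq:hall}. So we may assume that $a=R_u(f\delta)$ and $b=f'\delta$. By Proposition~\ref{prop:heat}, the right-hand side is then
\[
 \int_K(R_uh_t)(k)\,\overline{f'(k)}\,dk=\int_K\int_Af(ky)\,(R_up_t)(y^{-1})\,\overline{f'(k)}\,dy\,dk .
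\]
Since $p_t(y^{-1}g)=p_t(yg^{-1})$, we have $(R_up_t)(y^{-1})=(R_{u^T}p_t)(y)$. The integral is therefore \eqref{eq:pairing}, which proves \eqref{eq:hall}.

The pairing is definite because $a\mapsto a_G$ and $e^{t\Cas/2}$ are injective. The image of $U_t$ is closed and $K\times K$-invariant. If it were not all of $L^2(G)$, some non-zero $K\times K$-finite function $F$ would be orthogonal to it. Then $R_ue^{t\Cas/2}F$ would vanish on $K$ for every $u$. As $e^{t\Cas/2}F$ is real analytic, it would be zero, and so would $F$.
\end{proof}

The \emph{coherent state transform} is $C_t=U_t^{-1}$. For compact $G$ it is the heat operator $e^{-t\Cas/2}$ followed by analytic continuation, which is Hall's transform. The maps $C_t$ define a unitary connection on the bundle with fibers $L^2(G)$ at $t=0$ and $\cH_t$ at $t>0$. By \eqref{eq:hall}, it is given by
\[
 \nabla_{\partial_t}s^t_a=\tfrac12\,s^t_{\Cas a}.
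\]
Parallel transport thus has the same form as in \cite{BHKMN}. It is the prequantum flow $s_a^t\mapsto s_a^{t'}$ of $h$ in imaginary time, composed with the flow $e^{-(t'-t)\Cas/2}$ of the quantization of $h$.

\subsection{Convergence of quantum states}
We return to the setting of Section~\ref{sec:KW}. Let $\cR_\lambda\subset\cR$ be the $(\fg\oplus\fg)$-submodule generated by $\CC[K_\CC]_\mu\,\delta$.

For any component $\fc'$ of $\ft^+$, with data $\rho',\rho'_n,N'_\pm$, we use the coordinates $z=n_-\zeta n_+$ on the big cell $N'_-T_\CC N'_+$. In them, $K_\CC$ is the product of $T_\CC$ with $(N'_-\cap K_\CC)\times(N'_+\cap K_\CC)$. We use exponential coordinates $(v,w)$ on $N_-'\times N_+'$, where $v$ belongs to the compact roots and $w$ to the non-compact ones.

\begin{lemma}\label{lem:lead}
In these coordinates, each $a\in\cR_\lambda$ is a finite sum
\[
 a=\sum_\nu\zeta^\nu a_\nu,\qquad a_\nu=\sum_\beta f_{\nu\beta}(v)\,\partial_w^\beta\delta(w),
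\]
in which $\mu-2\rho_n'-\nu$ is a sum of roots positive on $\fc'$. For $\fc'=\fc$, the top coefficient $a_{\lambda-\rho}$ is the restriction to the chart $(n_-B_+,n_+^{-1}B_-)$ of an element $\sigma(a)\in\cQ_\lambda$. The map $\sigma:\cR_\lambda\to\cQ_\lambda$ is surjective and equivariant, and $\sigma(f\delta)=F_f\delta_Z$.
\end{lemma}

\begin{proof}
Up to constants, which we absorb in the choice of frames,
\[
 \Omega_G=\zeta^{2\rho'}\,dv\,dw\,\frac{d\zeta}{\zeta},\qquad \eta_K=\zeta^{2\rho_c}\,dv\,\frac{d\zeta}{\zeta}.
\]
Hence $\delta=\zeta^{-2\rho'_n}\delta(w)$. On $K_\CC$ we have $f(n_-\zeta n_+)=\zeta^\mu F_f(n_-,n_+^{-1})$ plus terms of lower weight. This proves the expansion for the generators.

To compute the left action of $X\in\fg_\CC$, split $\Ad(n_-^{-1})X=X_-+X_0+X_+$ according to the triangular decomposition. The terms $X_-$ and $X_0$ give the action of $X$ on $G_\CC/N_+'$, which preserves the weight in $\zeta$. The term $X_+$ moves $n_+$ by $\Ad(\zeta^{-1})X_+$, and so lowers the weight by positive roots. The right action is symmetric. So the expansion is preserved. On the top coefficient, $\fg\oplus\fg$ acts as it does on sections of weight $\mu-2\rho'_n$, which for $\fc'=\fc$ is $\lambda-\rho$.

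It follows that the top coefficient of $u\cdot f\delta$, for $u\in U(\fg_\CC\oplus\fg_\CC)$, is the restriction of $u\cdot F_f\delta_Z$. Sections of $\cB_Z$ are determined by their restriction to the chart, so $\sigma$ is well defined and equivariant. It is surjective because $\cQ_\lambda$ is irreducible.
\end{proof}

We regard $\sigma(a)$ as a current on $M_\ellp$ by pull-back, and define
\[
 s^\KW_{a}=(2\pi)^{r/2}\,\delta_0(\mu_\inv-\lambda)\,\sigma(a)\otimes\widehat\Omega_\infty^{1/2}.
\]
As in \cite{BHKMN}, convergence of states means convergence of the coefficients of $\widehat\Omega_t^{1/2}$. Here these coefficients are currents.

\begin{theorem}\label{thm:states}
For every $a\in\cR_\lambda$, on $M_\ellp$,
\[
 \lim_{t\to\infty}e^{-t|\lambda|^2/2}\,s^t_a=s^\KW_a .
\]
\end{theorem}

\begin{proof}
All the currents are supported on $T^*K$. By $K\times K$-equivariance, it suffices to work near a point with $g_1=g_2=e$ and $Y$ in some component $\fc'$. Write $g_1=n_1a_1u_1$ and $g_2^{-1}=u_2a_2n_2$, with $n_1,u_2\in N'_-$, $u_1,n_2\in N'_+$ and $a_i\in T_\CC$. Then
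\[
 u_1e^{itY}u_2=e^{itY/2}\,\big(e^{-itY/2}u_1e^{itY/2}\big)\big(e^{itY/2}u_2e^{-itY/2}\big)\,e^{itY/2},
\]
and both brackets are exponentially close to $e$. So the big cell coordinates of $\Phi_t=g_1e^{itY}g_2^{-1}$ are
\begin{equation}\label{eq:coords}
 n_-=n_1+O(e^{-ct}),\quad \zeta=e^{itY}a_1a_2\,(1+O(e^{-ct})),\quad n_+=n_2+O(e^{-ct}),
\end{equation}
locally uniformly with all derivatives.

By Lemma~\ref{lem:lead}, the coefficient of $\widehat\Omega_t^{1/2}$ in $e^{-t|\lambda|^2/2}s^t_a$ is
\[
 t^{r/2}e^{-t|Y-\lambda|^2/2}\sum_\nu e^{t\langle\nu+\rho'-\lambda,Y\rangle}\,(a_1a_2)^\nu\,(1+O(e^{-ct}))\;a_\nu(n_-,n_+).
\]
On $\fc'$ we have
\[
 \langle\nu+\rho'-\lambda,Y\rangle\leq\langle\mu-2\rho_n'+\rho'-\lambda,Y\rangle=\langle\rho-\rho',Y\rangle\leq0 .
\]
Equality holds throughout only if $\fc'=\fc$ and $\nu=\lambda-\rho$. All other terms therefore tend to zero exponentially.

In the remaining term, $t^{r/2}e^{-t|Y-\lambda|^2/2}$ tends to $(2\pi)^{r/2}\delta_0(Y-\lambda)$. By \eqref{eq:coords}, the maps $(w,Y)$ converge smoothly to a submersion, so we may use them as part of a coordinate system and pass to the limit in the product. The other factor tends to $(a_1a_2)^{\lambda-\rho}a_{\lambda-\rho}(n_1,n_2)$, which is $\sigma(a)$ evaluated at $(g_1,g_2)$.
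\end{proof}

\subsection{Convergence of inner products}

\begin{lemma}\label{lem:ratio}
Let $t\to\infty$ and let $V\in\ft$ vary so that $V/2t\to\lambda$. Then, for $g\in G_\CC$ near $e$,
\[
 \frac{p_t(e^{iV}g)}{p_t(e^{iV})}\longrightarrow\mathbf a(g)^{-(\lambda+\rho)},
\]
together with all derivatives in $g$.
\end{lemma}

\begin{proof}
Conjugate the semisimple part of $e^{iV}g$ to an element $\zeta\in T_\CC$ with $|\zeta^\alpha|\geq1$ for all $\alpha>0$. Let $\nu\in\Lambda$ be dominant. In the representation of highest weight $\nu$, the operator $e^{-\langle\nu,V\rangle}e^{iV}g$ tends to a rank one operator with non-zero eigenvalue $\mathbf a(g)^\nu$. The number $\zeta^\nu$ is an eigenvalue of $e^{iV}g$ of largest modulus. Hence $\zeta^\nu=e^{\langle\nu,V\rangle}(\mathbf a(g)^\nu+o(1))$.

The dominant weights generate $\Lambda$. Writing $\mathbf a(g)=e^{iH}$, we get $\zeta=e^{i(V+H+o(1))}$. In \eqref{eq:pt}, the Gaussian now contributes $e^{-\langle\lambda,H\rangle}$ to the limit, and $1/j$ contributes $e^{-\langle\rho,H\rangle}$. The ratios are holomorphic in $g$ and bounded by Lemma~\ref{lem:est}, so their derivatives converge too.
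\end{proof}

\begin{theorem}\label{thm:norms}
For all $a,b\in\cR_\lambda$,
\[
 \lim_{t\to\infty}e^{-t|\lambda|^2}(a,b)_t=(\sigma(a),\sigma(b))_\KW .
\]
\end{theorem}

\begin{proof}
The pairings $(\,,)_t$ are invariant by Theorem~\ref{thm:hall}, the pairing $(\,,)_\KW$ is invariant, and $\sigma$ is equivariant. So we may assume that $b=f'\delta$ with $f'\in\CC[K_\CC]_\mu$. We may then replace $a$ by its component of the same left $K$-type as $b$. That component is a sum of terms $R_u(f\delta)$ with $f\in\CC[K_\CC]_\mu$.

Apply Weyl's integration formula for $\fk$ to \eqref{eq:pairing}. With $D_c(V)=\prod2\sinh\frac12\langle\alpha,V\rangle$, the product being over the positive compact roots, we get
\[
 (R_u(f\delta),f'\delta)_t=\frac1{\vol T}\int_K\int_{\ft^+}\big(\varphi\cdot R_{u^T}p_t\big)(k_2e^{iV}k_2^{-1})\,D_c(V)^2\,dV\,dk_2 .
\]
On all of $\ft^+$ we have
\[
 |\varphi|\leq Ce^{\langle\mu,V\rangle},\qquad D_c^2\leq e^{2\langle\rho_c,V\rangle},\qquad
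 j(V)^{-1}\leq C(1+|V|)^{(n-r)/2}e^{-\langle\rho,V\rangle}.
\]
Here $\rho$ is that of $\fc$, and the last bound holds because $\frac12\sum_{\alpha>0}|\langle\alpha,V\rangle|\geq\langle\rho,V\rangle$. Since $\mu+2\rho_c-\rho=\lambda$, Lemma~\ref{lem:est} bounds the integrand, for $t\geq1$, by
\[
 Ct^{-n/2}(1+|V|)^{(n-r)/2}\,e^{C|V|/t}\,e^{\langle\lambda,V\rangle-|V|^2/4t}.
\]
Substitute $V=2t\lambda+2\sqrt t\,\xi$ and multiply by $e^{-t|\lambda|^2}$. The powers of $t$ cancel, and the integrand is dominated by $Ce^{C|\xi|-|\xi|^2}$.

For fixed $\xi$ we have $D_c^2\sim e^{2\langle\rho_c,V\rangle}$ and $j^{-1}\sim P(2t\lambda)e^{-\langle\rho,V\rangle}$. By Lemma~\ref{lem:ratio}, the quotient $R_{u^T}p_t/p_t$ tends to $(R_{u^T}\psi_{k_2})(e)$. Finally,
\[
 e^{-\langle\mu,V\rangle}\varphi(k_2e^{iV}k_2^{-1})\longrightarrow\int_KF_f(k_1,k_2)\,\overline{f'(k_1k_2^{-1})}\,dk_1=\int_KF_f\overline{F_{f'}}\,dk_1,
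\]
because different weights in $k_1$ are orthogonal. The numerical factors combine to
\[
 \frac{(4\pi t)^{-n/2}\,P(2t\lambda)\,(2\sqrt t)^r\,\pi^{r/2}}{\vol T}=d_\lambda .
\]
The limit is therefore \eqref{eq:KWpair}.
\end{proof}

\section{The unitary non-abelian Fourier transform}

For $\pi\in\widehat G$ and $a\in\cR$, put $\hat a(\pi)=\int_Ga_G(x)\pi(x)^{-1}dx$. This is an operator of finite rank. Theorem~\ref{thm:hall} and the abstract Plancherel theorem \cite[\S18.8]{Dixmier} express the half-form pairing as an integral over the whole tempered dual.

\begin{corollary}\label{cor:planch}
Let $G$ be any connected linear semisimple group, with Plancherel measure $d\pi$. For $a,b\in\cR$ and $t>0$,
\[
 (a,b)_t=\int_{\widehat G}e^{t\Cas(\pi)}\,\tr\big(\hat a(\pi)\,\hat b(\pi)^*\big)\,d\pi .
\]
\end{corollary}

\begin{remark}
Take $G=SL_2(\RR)$, and let $a=b=f\delta$ with $f$ the character of $K$ of weight $\ell$. With $s=|\alpha|^2t$, formula \eqref{eq:pairing} is a constant multiple of
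\[
 I_\ell=s^{-3/2}\int_\RR e^{\ell v/2-v^2/4s}\,\frac{v\,dv}{2\sinh(v/2)} .
\]
One finds $I_{\ell+1}-I_{\ell-1}=2\sqrt\pi\,\ell\,e^{s\ell^2/4}$, and
\[
 I_0=4\sqrt\pi\int_0^\infty e^{-s\nu^2}\nu\tanh(\pi\nu)\,d\nu,\qquad
 I_1=4\sqrt\pi\int_0^\infty e^{-s\nu^2}\nu\coth(\pi\nu)\,d\nu .
\]
So the half-form density produces the discrete series and both principal series, with their Plancherel densities.
\end{remark}

We now identify the limit of the coherent state transform. Assume again that $\rk G=\rk K$.

\begin{theorem}\label{thm:fourier}
Let $\lambda$ be a Bohr--Sommerfeld point.
\begin{itemize}
\item[(a)] For $a\in\cR_\lambda$, the limit $\phi_a=\lim_{t\to\infty}e^{t(\Cas-|\lambda|^2)/2}a_G$ exists in $L^2(G)$. Its parallel transport along the Mabuchi ray satisfies
\[
 \big\|C_t\phi_a-e^{-t|\lambda|^2/2}s^t_a\big\|_{\cH_t}\longrightarrow0 .
\]
\item[(b)] The pairing $(\,,)_\KW$ is positive definite on $\cQ_\lambda$. The map $\phi_a\mapsto\sigma(a)$ extends to an equivariant unitary isomorphism from the space of $L^2$ matrix coefficients of a square-integrable irreducible representation $\pi_\lambda$ onto the completion $\cH_\lambda$ of $\cQ_\lambda$.
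\item[(c)] The formal degree of $\pi_\lambda$ is $d_\lambda$, and
\[
 \phi_a(x)=d_\lambda\tr\big(\pi_\lambda(x)\,\hat a(\pi_\lambda)\big),\qquad
 \|\sigma(a)\|^2_\KW=d_\lambda\,\|\hat a(\pi_\lambda)\|^2_{\rm HS}.
\]
\end{itemize}
Together these maps identify the discrete part of $L^2(G)$ unitarily with $\cH_\KW=\widehat\bigoplus_\lambda\cH_\lambda$.
\end{theorem}

\begin{proof}
(a) By \eqref{eq:hall}, the function $t\mapsto(a,a)_t$ is the Laplace transform of the spectral measure of $a_G$ for $\Cas$. By Theorem~\ref{thm:norms} it is $O(e^{t|\lambda|^2})$, so this measure is supported in $(-\infty,|\lambda|^2]$. Hence $\phi_a$ exists, and it is the component of $a_G$ in the eigenspace $\Cas=|\lambda|^2$. The second claim follows by applying $U_t$.

(b) The map $a\mapsto\phi_a$ is equivariant. By Theorem~\ref{thm:norms}, $(\phi_a,\phi_b)=(\sigma(a),\sigma(b))_\KW$. So $(\,,)_\KW$ is positive semidefinite. It is non-zero by \eqref{eq:KWpair}, and its radical is a submodule of the irreducible module $\cQ_\lambda$. Thus it is definite, and the $\phi_a$ form a module isomorphic to $\cQ_\lambda$. They are $K\times K$-finite eigenvectors of $\Cas$, hence analytic vectors. Their closure is therefore an irreducible $G\times G$-subspace of $L^2(G)$. Such a subspace is the space of matrix coefficients of a square-integrable representation \cite[\S14]{Dixmier}.

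(c) Let $d$ be the formal degree of $\pi_\lambda$. The space of its matrix coefficients lies in the eigenspace $\Cas=|\lambda|^2$ and contains $\phi_a$. So $\phi_a$ is the projection of $a_G$ to that space. This gives both formulas with $d$ in place of $d_\lambda$.

Now take $a=f\delta$ with $f(k)=(\tau(k)v,w)$. By Proposition~\ref{prop:KW}, $\tau$ occurs once in $\pi_\lambda$. Schur's relations for $K$ give
\[
 \|\hat a(\pi_\lambda)\|^2_{\rm HS}=\Big(\frac{\vol K}{\dim\tau}\Big)^2|v|^2|w|^2=\int_{K\times K}|F_f|^2\,dk_1dk_2 .
\]
Comparison with \eqref{eq:KWpair} shows that $d=d_\lambda$.

Only the last assertion uses the classification of the discrete series. By \cite{HMSW}, the representation $\pi_\lambda$ underlying $\cQ_\lambda$ has Harish-Chandra parameter $\lambda$. By \cite{HC}, every discrete series representation arises from exactly one $\lambda\in\ft^+$ with $\lambda-\rho\in\Lambda$.
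\end{proof}

In particular, the formal degree appears here as the half-form factor on the reduced space: it is the square root of the Liouville density $P(\lambda)^2$ of $N_\lambda$, up to a constant independent of $\lambda$.

\section{An outlook on a more general theory}\label{sec:outlook}

Two questions are left open. The first concerns the continuous spectrum at infinite time. It belongs to the non-compact Cartan subgroups, and the corresponding regular points of $T^*G$ leave $M_t$ as $t$ grows. To reach them one should run the flow in imaginary time along the compact part of a Cartan subalgebra and in real time along the split part. We have not constructed the quantum states for such families.

The second concerns semisimple symmetric spaces $G/H$. Definition~\ref{def:Q} applies to $T^*(G/H)$, with $T^*(K/K\cap H)$ in the role of $Z$. The half-form density will in general not satisfy a heat equation, and already for compact symmetric spaces the transform is not unitary \cite{BFHMN}. We expect analogues of Theorems~\ref{thm:states} and \ref{thm:norms} for the discrete series of $G/H$, with a correcting factor that depends on the representation.

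\end{document}
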